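# Absence of a Lepton-Asymmetry-Induced First-Order Phase Transition and Its Gravitational Waves in Rainbow and Mean-Field QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large lepton flavour asymmetries have been argued to make the cosmic QCD transition first order, with a weak gravitational wave signal. We show that in the two standard approximations behind this proposal the first-order transition disappears once pion condensation and the Dirac sea are retained. At zero baryon density, the two-flavour rainbow Dyson–Schwinger equation has exactly one stable solution, for any positive interaction, temperature and charge chemical potential. Its pressure is continuously differentiable. We prove a corresponding result with strange quarks for mean-field chiral models. We also show that vanishing total lepton number implies $|\mu_Q|\le m_\tau/2$ for any QCD equation of state. Within these approximations there is no false vacuum and no gravitational wave signal from bubbles, whatever the size and flavour direction of the asymmetry.

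**Introduction.** Pulsar timing arrays have found evidence for a nanohertz gravitational wave (GW) background [1], and missions such as $\mu$Ares [2] would open the microhertz band. A first-order phase transition (FOPT) in the QCD epoch would radiate at these frequencies. Large lepton flavour asymmetries generate large quark chemical potentials [3]. Using the rainbow Dyson–Schwinger equation (DSE), Gao and Oldengott found that they can trigger a chiral FOPT [4].

Zheng, Gao, Bian, Qin and Liu computed the parameters of this phase transition (PT) for one flavour direction [5]. They obtained $\alpha_*\sim10^{-2}$ and $\beta/H_*\sim10^4$, too weak and fast for NANOGrav. Whether $\mu$Ares could see the signal has since been debated [6,7].

The same asymmetries can condense charged pions [8], an effect left out of the quark propagator in Refs. [4,5]. Ferreira *et al.* included it in a quark-meson model and found a different FOPT, with a large latent heat [9]. Lattice-based extrapolations find no FOPT [10], but they do not describe the condensation transition itself. Direct simulations at finite isospin density indicate a second-order onset where its order has been examined [11], and there are numerical ladder and mean-field studies [12]. The closest general result is due to Hidaka and Yamamoto [13]. They exclude a critical point, and argue against a FOPT, *outside* the pion-condensed region at large $N_c$. This leaves open the boundary and interior of that region, where the proposed cosmic transitions lie.

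Here we exclude a FOPT there as well, in the rainbow and mean-field approximations. The main observation is that the gap equation on the cosmic trajectory is a matrix Dyson equation of random matrix theory [14,15]. The link between pairing condensates and non-Hermitian random matrices goes back to Stephanov [16]. All results are analytic and are proved in the Supplemental Material.

**Cosmic trajectories.** The trajectory is fixed by electric neutrality, the lepton flavour asymmetries $Y_{L_f}=(n_f+n_{\nu_f})/s$, and the baryon asymmetry. We set $Y_B\sim10^{-10}$ to zero, take $m_u=m_d=m>0$, and treat leptons as free. Weak equilibrium gives $\mu_s=\mu_d$, $\mu_c=\mu_u$ and $\mu_{\nu_f}=\mu_f+\mu_Q$. Define

$$\mu=\tfrac12(\mu_u-\mu_d)=\tfrac12\mu_Q,\qquad \delta=\tfrac12(\mu_u+\mu_d).\tag{1}$$

With two quark flavours the pressure is even and strictly convex in $\delta$. Zero baryon density therefore means $\delta=0$ for all $Y_{L_f}$. The $u$ and $\bar d$ Fermi surfaces then coincide and can pair, so the phase diagram of $\mu_u=\mu_d$ matter does not apply.

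Strange quarks make $\delta$ nonzero. To control this we need the range of $\mu$.

*Proposition.* If $n_B=0$ and $\sum_fY_{L_f}=0$, then at every temperature and for every QCD equation of state

$$|\mu_Q|\le m_\tau/2,\qquad\text{so that}\qquad|\mu|<445\ {\rm MeV}.\tag{2}$$

A saturation of the chemical potentials was seen numerically for $Y_{L_e}=0$ in Ref. [10]. Equation (2) holds in every flavour direction.

**PT parameters.** The GW spectra from bubble collisions and sound waves scale as $[\kappa\alpha_*/(1+\alpha_*)]^2$, with $\kappa$ an efficiency factor [1,5]. The strength $\alpha_*$ compares a false and a true vacuum at the same temperature and chemical potentials. We therefore ask whether two such phases exist.

At $\delta=0$ the rainbow gap equation with a pion source $\lambda\ge0$ is

$$S^{-1}(p)=i\gamma\cdot p+m-\mu\gamma_4\tau_3+\lambda\Gamma+\int_q\mathcal D_{ab}(p-q)\,\gamma_aS(q)\gamma_b .\tag{3}$$

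Here $\Gamma=i\gamma_5\tau_2$, $p=(\mathbf p,\omega_n)$ and $\int_q=T\sum_n\int d^3q/(2\pi)^3$. We keep any finite symmetric set of Matsubara frequencies and any shell $0<\Lambda_0\le|\mathbf p|\le\Lambda$.

The kernel $\mathcal D$ contains the coupling, the gluon propagator and any vertex factor that depends on the gluon momentum $k$. We take it to be real, symmetric, bounded, continuous for $k\neq0$, and covariant under spatial rotations and axis reflections. It is $C^1$ in $(T,\mu)$, uniformly in $k$. The essential assumption is positivity,

$$\mathcal D_{ab}(k)\ge d_0\,(k^2\delta_{ab}-k_ak_b),\tag{4}$$

with $d_0>0$ locally uniformly in $(T,\mu)$. Landau-gauge interactions with positive dressing functions satisfy Eq. (4) at any strength.

Put $G=S\Gamma$ and ${\rm Re}\,G=(G+G^\dagger)/2$. In full two-flavour QCD the measure is positive at $\delta=0$ [17], and $\Gamma^\dagger$ times the Dirac operator is $\lambda$ plus an anti-Hermitian operator. Hence ${\rm Re}\,G>0$ for $\lambda>0$, and $G^\dagger=\tau_3G\tau_3$. The trace of ${\rm Re}\,G$ gives the pion condensate.

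We call a square-integrable solution of Eq. (3) at $\lambda=0$ a *phase* if it has two properties.

* It is *symmetric*. It obeys $G^\dagger=\tau_3G\tau_3$ and respects the rotations and reflections that survive the pion source. The usual Wigner and Nambu solutions are symmetric.
* It is *stable*. The linearized gap equation, which is the ladder Bethe–Salpeter kernel at zero total momentum, has no real eigenvalue greater than one.

All Dirac structures allowed by these symmetries are kept, with their full momentum dependence.

To include strange quarks we use the mean-field potential [12] for the light quark mass $\sigma$ and the pion gap $\Delta$:

$$\Omega=V_0(x,\sigma)-2N_cT\sum_\pm\int_{|\mathbf p|<\Lambda}\frac{d^3p}{(2\pi)^3}\ln\Big[\cosh\frac{E_\pm}{T}+\cosh\frac\delta T\Big]-P_{\rm free},\tag{5}$$

$$x=\sigma^2+\Delta^2\le x_{\max},\qquad E_\pm^2=\big(\sqrt{\mathbf p^2+\sigma^2}\pm\mu\big)^2+\Delta^2 .$$

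The cutoffs $\Lambda$ and $x_{\max}$ are arbitrary. The ideal gas $P_{\rm free}$ contains the massless light modes above $\Lambda$, strange quarks with a smooth constituent mass $M_s(T)$, and optionally the heavier charm quarks.

The function $V_0$ is convex in $(x,\sigma)$, is $C^1$ in these variables and in $(T,\mu)$, and is otherwise arbitrary. This includes the Nambu–Jona-Lasinio (NJL) model, where $V_0$ is linear. It also includes the quark-meson form $a_1(x-v^2)^2-a_2\sigma-a_3\mu^2(x-\sigma^2)$ with $a_i\ge0$. A *baryon-free state* has $\partial_\delta\Omega=0$ and satisfies the first-order conditions for a minimum in $(x,\sigma)$.

**Results.** For the DSE we find the following.

*Theorem 1.* For every $T>0$ and every $\mu$, Eq. (3) has exactly one phase, up to the sign of the pion condensate. It is the $\lambda\to0^+$ limit of the unique solution with ${\rm Re}\,G>0$. Its self-energy, condensates and densities are continuous in $(T,\mu)$, and its pressure is continuously differentiable.

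Wigner and Nambu solutions can still coexist as solutions of Eq. (3). Wherever they do, at least one is unstable to charged pion condensation, so they cannot serve as a false and a true vacuum. The effect regarded as subleading in Ref. [4] thus enters at rainbow order and removes the FOPT. Theorem 1 places no restriction on the $Y_{L_f}$ or on their sum.

A mismatch $\delta$ can make pairing discontinuous [18]. However, the condition $n_B=0$ permits a large mismatch only when the gap is larger still.

*Theorem 2.* Suppose that $|\sigma|\le M_s$ in the baryon-free states of Eq. (5), and that

$$0<|\mu|\le\max\big(M_s+\tfrac12T,\ \tfrac52T\big).\tag{6}$$

Then there is exactly one baryon-free state. It is the unique global minimum of $\Omega$ in $(x,\sigma)$ at its own chemical potentials. It is continuous in $(T,\mu)$, and its pressure is continuously differentiable.

By Eq. (2), the upper bound in Eq. (6) holds along every trajectory with zero total lepton number, provided that

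$$M_s(T)\ge445\ {\rm MeV}-T/2\qquad\text{for }T<178\ {\rm MeV}.\tag{7}$$

For comparison, the standard NJL vacuum value is $M_s\simeq550$ MeV [19].

Without strange and charm quarks, $\delta=0$ and $\Omega$ is strictly convex in $(x,\sigma)$ for all $\mu\ne0$. This identifies the origin of the FOPT in Ref. [9]. That work drops the Dirac sea, which at $\delta=0$ reverses the curvature of the quark term. The same artefact is known at zero density [20].

In both settings the Universe is never in a metastable phase. No latent heat is released and no bubbles nucleate, so their GW signal vanishes at all frequencies.

**Conclusion.** For one flavour direction, Ref. [5] concluded that the GW signal of the cosmic QCD transition is too weak to detect. We have shown that it is absent in the two-flavour rainbow DSE for all lepton asymmetries and all positive interactions. It is also absent in mean-field models with strange quarks under the conditions of Theorem 2. The results cover the cold regime left open in Ref. [7].

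These are not theorems about full QCD. The vertex of Ref. [5] depends on the quark propagator and lies outside Theorem 1. Its end point $(T,\mu)=(101.3,186.0)$ MeV does, however, lie inside the pion-condensed region found on the lattice [11]. We have also omitted quark back-reaction on the gluons, Polyakov-loop dynamics, kaon condensation and inhomogeneous phases. Meson and photon fluctuations are omitted too, and the latter can turn the onset of a charged condensate first order [21]. A FOPT induced by lepton asymmetry would have to rest on effects of this kind. The condensate can still distort a pre-existing GW background through the equation of state [22].

# Supplemental Material

## I. Charge chemical potential along the cosmic trajectory

We prove the Proposition by contradiction. By charge conjugation we may suppose $q\equiv\mu_Q>m_\tau/2$.

The QCD pressure is convex and even in $(\mu_B,\mu_Q)$, so $\mu_Bn_B+\mu_Qn_Q^{\rm QCD}\ge0$. With $n_B=0$, neutrality gives $\sum_fn_f=n_Q^{\rm QCD}\ge0$. Zero total lepton number then gives $\sum_fn_{\nu_f}\le0$.

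Let $F(y)=y^3+\pi^2T^2y$, so that $n_{\nu_f}=F(\mu_f+q)/6\pi^2$. Define $y_f$ by $n_f=F(y_f)/3\pi^2$. This is the chemical potential of a massless lepton with the same density. Then

$$\sum_fF(y_f)\ge0,\qquad\sum_fI_f\le0,\qquad I_f\equiv F(\mu_f+q)-F(y_f).\tag{S1}$$

The net density decreases with mass at fixed positive chemical potential, so $\mu_f\ge y_f$ when $y_f\ge0$. The inequality $\sqrt{p^2+m_f^2}\le p+m_f$ gives $\mu_f\ge y_f-m_f$ when $y_f<0$.

For $y\ge0$ let $I(y)=F(y+q)-F(y)$, which is positive and increasing. If $y_f\ge0$, then $I_f\ge I(y_f)$. If $f$ is the electron or muon and $y_f<0$, then $I_f>0$ because $q>m_f$.

Equation (S1) therefore requires $y_\tau=-z<0$. Since $q-m_\tau>-q$, we have $I_\tau>-I(z)$. Summing over the flavours with $y_f>0$ gives

$$\sum I(y_f)<I(z),\qquad\sum F(y_f)\ge F(z).\tag{S2}$$

The first inequality implies $y_f<z$ for each of these flavours. The ratio $I/F$ is decreasing, because

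$$(\ln F)''=-\frac{3y^4+\pi^4T^4}{F^2}<0 .$$

Hence $I(y_f)\ge F(y_f)I(z)/F(z)$. Summing this contradicts Eq. (S2). ∎

## II. Phases of the gap equation at finite temperature and chemical potential

**Matrix Dyson form.** The matrices

$$L_a=\Gamma^\dagger\gamma_a\ (a=1,\dots,4),\qquad L_5=-\gamma_5\tau_2,\qquad L_6=\tau_3,\qquad L_7=\tau_1$$

are Hermitian, square to one and anticommute. Put $N=iL_4L_6$ and $\Pi_\pm=(1\pm L_5)/2$. Multiplying Eq. (3) by $\Gamma^\dagger$ gives

$$G^{-1}=\lambda+ih+\mathcal M[G],\tag{S3}$$

$$h=L\cdot p+mL_5+\mu N,\qquad\mathcal M[X](p)=\int_q\mathcal D_{ab}(p-q)L_aX(q)L_b .$$

The matrix $h$ is Hermitian. Write $\mathcal D=\sum_eee^T$ with real vectors $e$, and $L(e)=e\cdot L$. Then $\mathcal M[X]=\int_q\sum_eL(e)XL(e)$, so $\mathcal M$ preserves positivity. With $\langle X\rangle=\int_p{\rm tr}X$, it also obeys $\langle X\mathcal M[Y]\rangle=\langle\mathcal M[X]Y\rangle$.

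We call $X$ *covariant* if $X(Rp)=UX(p)U^\dagger$ for the following transformations:

* spatial rotations, with $U$ the spin matrix;
* $p_i\to-p_i$, with $U=L_iL_7$;
* $\omega_n\to-\omega_n$, with $U=L_4L_6$.

The function $h$ is covariant, and $\mathcal M$ preserves covariance. A symmetric solution is a covariant one with $G^\dagger=L_6GL_6$. Expanding in products of $L_1,\dots,L_6$ shows that the constant covariant matrices are spanned by $1,L_5,N,NL_5$.

Below, $c$ and $C$ are positive constants. The regularity theory of Ref. [15] assumes $\mathcal M[X]\ge c\langle X\rangle$ for all $X\ge0$. This fails here, and Step 1 replaces it.

**Step 1: a lower bound.** For covariant $X\ge0$, and locally uniformly in $(T,\mu)$,

$$\mathcal M[X]\ge c\,\big(\langle\Pi_+X\rangle\Pi_-+\langle\Pi_-X\rangle\Pi_+\big).\tag{S4}$$

To see this, apply Eq. (4), average $q$ over rotations $g\in SU(2)$, and decompose $X(q)$ into terms $\psi\psi^\dagger$. Each term contributes at least $d_0\int dg\,|k\wedge z|^2$ to $\phi^\dagger\mathcal M[X]\phi$. Here $k(g)=p-R_gq$ and $z_a(g)=\phi^\dagger L_aU_g\psi$.

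Take $\mathbf q$ along the third axis and let $(u,v)$ be the first column of $g$. Then $z=z^++z^-$, with $z^+$ linear in $(u,v)$ and $z^-$ linear in $(\bar u,\bar v)$. We claim that $\int dg\,|k\wedge z|^2$ is positive definite on the finite-dimensional space of such functions.

Suppose it vanishes. A common phase of $u$ and $v$ leaves $k$ unchanged, so $z^+$ and $z^-$ are each parallel to the real vector $k$. If $z^+\not\equiv0$, the ratios of its components are real meromorphic functions of $v/u$, hence constants. Then $k$ stays on one line, although it sweeps out a two-sphere. So $z^+=0$, and likewise $z^-=0$.

Compactness of the momentum set now gives $\int dg|k\wedge z|^2\ge c\int dg|z|^2$. Therefore $\mathcal M[X]\ge c\sum_{a\le4}L_a\bar XL_a$, with $\bar X=\int_qX$. Covariance and positivity give

$$\bar X=\sum_\pm\Pi_\pm(a_\pm+b_\pm N),\qquad|b_\pm|\le a_\pm=\langle\Pi_\pm X\rangle/4 .$$

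Finally $\sum_aL_a\bar XL_a=\sum_\pm\Pi_\mp(4a_\pm+2b_\pm N)\ge2\sum_\pm a_\pm\Pi_\mp$, which proves Eq. (S4).

**Step 2: a stability criterion.** The linearized gap equation maps a variation $E$ of $G^{-1}$ to $-\mathcal M[GEG]$. For a symmetric solution it maps $XL_6$ to $K[X]L_6$, where

$$K[X]=\mathcal M[GXG^\dagger].$$

The two maps have the same spectrum. The map $K$ preserves positivity. It is compact on continuous functions by dominated convergence and the Arzelà–Ascoli theorem.

We claim that a symmetric solution at $\lambda=0$ is stable if and only if there is a covariant $A$ with

$$c\le A\le C,\qquad K[A]\le A.\tag{S5}$$

If $A$ exists, the powers of $K$ are bounded, so $G$ is stable.

Conversely, let $G$ be stable and let $r$ be the spectral radius of $K$ on covariant functions. If $r<1$, take $A=\sum_{n\ge0}K^n[1]$. If $r\ge1$, the Krein–Rutman theorem supplies a nonzero $A\ge0$ with $K[A]=rA$, and stability forces $r=1$. By Eq. (S4),

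$$A\ge c(t_+\Pi_-+t_-\Pi_+),\qquad t_\pm=\langle\Pi_\pm GAG^\dagger\rangle ,$$

and the $t_\pm$ are not both zero.

Suppose $t_+=0$. Then $A\ge ct_-\Pi_+$ implies $\Pi_+G\Pi_+=0$, and $G^\dagger=L_6GL_6$ implies $\Pi_-G\Pi_-=0$. Thus $G$, $G^{-1}$ and $\mathcal M[G]$ anticommute with $L_5$. By Eq. (S3) so does $h$, which contradicts $m>0$. The case $t_-=0$ is the same. Both $t_\pm$ are therefore positive, and Eq. (S5) holds.

**Step 3: uniqueness.** Let $G_1,G_2$ be phases, with $A_1,A_2$ as in Eq. (S5). The bounded function $E=G_2^{-1}-G_1^{-1}$ satisfies $E=-\mathcal M[G_1EG_2]$. Define $Z=A_1^{-1}E$, $J=Z^\dagger A_1Z$ and

$$R_e(p,q)=Z(q)G_2(q)L(e)+G_1^\dagger(q)L(e)Z(p).$$

Expanding the square gives

$$0\le\int_q\sum_eR_e^\dagger A_1(q)R_e=\mathcal M[G_2^\dagger JG_2]+Z^\dagger K_1[A_1]Z-2J\le\mathcal M[G_2^\dagger JG_2]-J .$$

Pair this with the positive definite, integrable function $W=G_2A_2G_2^\dagger$. We have

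$$\langle W\mathcal M[G_2^\dagger JG_2]\rangle=\langle K_2[A_2]\,G_2^\dagger JG_2\rangle\le\langle WJ\rangle ,$$

so $R_e=0$ almost everywhere.

By Eq. (4), the span of the vectors $e$ contains the hyperplane orthogonal to $p-q$. With $Y=-(G_1^\dagger)^{-1}ZG_2$ we obtain

$$Y(q)=L(e)Z(p)L(e)\qquad\text{for all unit }e\perp p-q .$$

Hence $Z(p)$ commutes with $L(e)L(e')$ for $e,e'$ in this hyperplane. Two different hyperplanes generate all $L_aL_b$ with $a,b\le4$. It follows that $Y(q)=L_4Z(p)L_4$, so $Y$ and $Z$ are constant.

Since $Z$ is covariant and commutes with $L_1L_4$, it has the form $Z=z_0+z_5L_5$. Then $Y=z_0-z_5L_5$ and $YL_a=L_aZ$.

The definition of $Y$ reads $G_1^\dagger Y+ZG_2=0$. Together with Eq. (S3) this gives

$$0=YG_2^{-1}+(G_1^\dagger)^{-1}Z=i(Yh-hZ)+\mathcal M[ZG_2+G_1^\dagger Y]=-2iz_5(m+\mu NL_5).$$

Taking the trace gives $z_5=0$. Either $z_0=0$ and $G_2=G_1$, or $G_2=-G_1^\dagger$. The second case is $S_2=\tau_3S_1\tau_3$, which only reverses the pion condensate. In particular, at most one phase has ${\rm Re}\,G\ge0$.

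**Step 4: existence and continuity.** We use the theorem of Ref. [14]. In a unital $C^*$-algebra, let $\eta$ be a positive linear map and let $B$ have strictly positive real part. Then $BG+\eta(G)G=1$ has exactly one solution with strictly positive real part.

Applied to continuous matrix functions, this gives a unique $G_\lambda$ for $\lambda>0$. Uniqueness and $L_6hL_6=-h$ make it symmetric.

Put $V={\rm Re}\,G_\lambda$ and $A=\lambda+\mathcal M[V]$. The real part of Eq. (S3) gives $V=G_\lambda AG_\lambda^\dagger$, so $K[A]=A-\lambda$. Since $V$ commutes with $L_6$, we have $\langle\Pi_+V\rangle=\langle\Pi_-V\rangle$. Equation (S4) then gives

$$\lambda+c\langle V\rangle\le A\le\lambda+C\langle V\rangle.\tag{S6}$$

As in Ref. [15], inserting the lower bound into $V=G_\lambda AG_\lambda^\dagger$ yields $\langle G_\lambda G_\lambda^\dagger\rangle\le1/c$, uniformly in $\lambda$.

Take any sequence $(T_j,\mu_j,\lambda_j)\to(T,\mu,0^+)$. The functions $G_j^{-1}$ are bounded and equicontinuous, so a subsequence converges uniformly. By Fatou's lemma the limit is invertible almost everywhere, with inverse $G\in L^2$. The $L^2$ bound gives $G_j\to G$ in $L^1$. Thus $G$ is a symmetric solution at $\lambda=0$ with ${\rm Re}\,G\ge0$.

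By Eq. (S6), $\hat A_j=A_j/\|A_j\|_\infty$ has a weak-$*$ limit point $A$ with $c\le A\le1$. On each set $\{\|G\|\le n\}$ the convergence $G_j\to G$ is uniform. Restrict the integral in $K_j[\hat A_j]\le\hat A_j$ to this set, let $j\to\infty$, and then let $n\to\infty$. This gives $K[A]\le A$, so $G$ is a phase.

By Step 3 the limit is independent of the sequence. Hence $G$ is continuous in $L^1$, and $G^{-1}$ in the uniform norm, jointly in $(T,\mu,\lambda)$ down to $\lambda=0$.

**Step 5: the pressure.** Up to a smooth function independent of $G$, the pressure is [23]

$$P=N_c\,{\rm Re}\big\langle-\ln G+(\lambda+ih)G+\tfrac12G\mathcal M[G]\big\rangle .$$

For $\lambda>0$, the relation $K[A]=A-\lambda$ makes the spectral radius of $K$ less than one. The implicit function theorem then shows that $G_\lambda$ is $C^1$ in $(T,\mu)$.

Because $P$ is stationary in $G$, its first derivatives involve only the explicit parameter dependence. They consist of $\int_p\ln|\det G|$ and of terms linear or bilinear in $G$ with bounded kernels. All are continuous under the convergence of Step 4, since $|\ln|\det G||\le C(1+\|G\|)$. Thus $P$ and its gradient converge locally uniformly as $\lambda\to0$, and the limit is $C^1$. This proves Theorem 1. ∎

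**The unstable channel.** A Wigner or Nambu solution commutes with $\tau_3$, so $G^\dagger=-G$ and the linearized equation equals $K$. The spectral radius of $K$ is $\lim\|K^n[1]\|^{1/n}$. It is therefore attained on covariant functions that commute with $\tau_3$. If it exceeds one, the Krein–Rutman eigenvector $X$ gives an unstable variation $\Gamma X$ of $S^{-1}$. This variation has the quantum numbers of the charged pion.

## III. Effective potential at zero baryon density with strange quarks

We use units with $T=1$ and take $\mu>0$ and $\Delta\ge0$. The variables $y=(x,\sigma)$ range over the convex set $\sigma^2\le x\le x_{\max}$. The numbers $E_\pm^2$ are the eigenvalues of

$$X_p(y)=(\mathbf p^2+\mu^2+x)\,\mathbb 1+2\mu\begin{pmatrix}|\mathbf p|&\sigma\\ \sigma&-|\mathbf p|\end{pmatrix},$$

which is affine and injective in $y$. The quark term of Eq. (5) is $-2N_c\int{\rm tr}\,g(X_p)$, where $g(z)=\ln(\cosh\sqrt z+\cosh\delta)$.

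**Step 1: a tangent inequality.** Suppose that $\cosh\delta\le2$ or that $z\ge4\delta^2$. Then

$$g(z')<g(z)+g'(z)(z'-z)\qquad\text{for all }z'\ge0,\ z'\ne z.\tag{S7}$$

The threshold $\cosh\delta=2$ is known from polarized Fermi gases [24].

With $E=\sqrt z$, differentiation shows that $g''$ has the sign of $\cosh\delta-R(E)$, where

$$R(E)=\frac{\sinh E\cosh E-E}{E\cosh E-\sinh E}.$$

The ratios of the Taylor coefficients of numerator and denominator are $4^n/2n$ for $n\ge1$, and they increase. So $R$ increases from $2$ to $\infty$. For $\cosh\delta\le2$, the function $g$ is strictly concave and Eq. (S7) follows.

For $\cosh\delta>2$, the function $g$ is convex up to a point $z_1$ and strictly concave beyond it. Let $\theta(z)=g(z)-zg'(z)-g(0)$. Since $\theta'=-zg''$, this function is negative on $(0,z_1]$ and increases afterwards. With $t=e^{-|\delta|}<2-\sqrt3$,

$$\theta(4\delta^2)=|\delta|+\ln\frac{1+t^3}{1+t}-\frac{|\delta|(1-t^4)}{(1+t)(1+t^3)}>t\Big(\frac{|\delta|}{1+t}-1\Big)>0,$$

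because $|\delta|>1.31>1+t$.

So $z\ge4\delta^2$ implies $z>z_1$ and $\theta(z)>0$. The tangent at $z$ then lies above $g$ at $0$ and on $[z_1,\infty)$. By convexity it also lies above $g$ in between. This proves Eq. (S7).

**Step 2: a large mismatch requires a larger gap.** We show that a baryon-free state with $\cosh\delta>2$ has $\Delta>2\delta$.

A light mode of energy $E$ carries net quark number

$$\nu(E)=\frac{\sinh\delta}{\cosh E+\cosh\delta}=\frac{e^{\delta-E}(1-e^{-2\delta})}{(1+e^{\delta-E})(1+e^{-\delta-E})}.$$

Let $n_l$, $n_c$ and $n_{\bar s}$ be the net light, charm and antistrange densities. Zero baryon density means $n_l+n_c=n_{\bar s}$. For $\delta<0$ we would have $n_l<0$ and $n_c\le n_{\bar s}$. Hence $\delta\ge0$ and $n_l\le n_{\bar s}$.

Suppose that $\cosh\delta>2$ and $\Delta\le2\delta$. Let $\varepsilon$ be the energy of a mode before pairing, and put $\xi=\varepsilon-\mu$. Then $E_-\le\sqrt{\xi^2+4\delta^2}$. Using $(1-t)/(1+t^3)>0.71$ and $2\delta>b\equiv21/8$, we get

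$$\nu(E_-)\ge0.71\,e^{-\delta}\,e^{\,b-\sqrt{\xi^2+b^2}}.$$

The net antistrange occupation is at most $e^{-\delta-\xi}$. Its density of states is proportional to $\rho(\varepsilon)=\varepsilon\sqrt{\varepsilon^2-M_s^2}$ for $\varepsilon>M_s$, and vanishes otherwise. Since $|\sigma|\le M_s$, the light density of states, including the modes above $\Lambda$, is at least as large. Therefore

$$n_l-n_{\bar s}\ge\frac{N_ce^{-\delta}}{\pi^2}\int d\xi\,\rho(\mu+\xi)\,\psi(\xi),\qquad\psi=0.71\,e^{\,b-\sqrt{\xi^2+b^2}}-e^{-\xi}.\tag{S8}$$

The function $e^\xi\psi$ is increasing, so $\psi$ changes sign once, from negative to positive, at some $\xi_0$. The bound $\sqrt{\xi^2+b^2}-b\le4\xi^2/21$ gives

$$\int_{-1/2}^\infty\psi\,d\xi\ge0.71\Big(\frac{\sqrt{21\pi}}4+\frac{e^{-1/21}}2\Big)-e^{1/2}>0.1,$$

$$\int_{-5/2}^\infty\big(\xi+\tfrac52\big)^2\psi\,d\xi\ge0.71\Big(\frac{71\sqrt{21\pi}}{16}-2e^{-25/21}\big(\tfrac{21}{20}\big)^3\Big)-2e^{5/2}>0.7 .$$

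In the second line, the subtracted term in the bracket bounds the Gaussian tail below $\xi=-5/2$.

Now write $\rho(\mu+\xi)=w(\xi)\rho_0(\xi)$. For $\mu\le M_s+\frac12$, take $\rho_0$ to be the indicator function of $\xi>-\frac12$. For $\mu\le\frac52$, take $\rho_0=(\xi+\frac52)_+^2$. In both cases $w$ is nonnegative, nondecreasing and not constant. Hence

$$\int w\rho_0\psi\,d\xi>w(\xi_0)\int\rho_0\psi\,d\xi\ge0 .$$

Equation (S8) gives $n_l>n_{\bar s}$, a contradiction.

**Step 3: global minimality and uniqueness.** Let $(y,\delta)$ be a baryon-free state. Since $E_\pm\ge\Delta$, Steps 1 and 2 show that Eq. (S7) holds at every eigenvalue $z_i$ of $X=X_p(y)$.

Let $X'=X_p(y')$ have eigenvalues $z'_j$. As in Klein's inequality, expansion in the two eigenbases gives

$${\rm tr}\big[g(X')-g(X)-g'(X)(X'-X)\big]=\sum_{ij}|\langle i|j'\rangle|^2\big[g(z'_j)-g(z_i)-g'(z_i)(z'_j-z_i)\big].$$

This is negative unless $X'=X$. Adding the convex function $V_0$ and using the first-order conditions, we find

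$$\Omega(y',\delta)-\Omega(y,\delta)>\nabla_y\Omega\cdot(y'-y)\ge0\qquad(y'\ne y).$$

Thus $y$ is the unique global minimum at this $\delta$.

The potential is strictly concave in $\delta$, so $\delta$ is the unique maximum at this $y$. Two baryon-free states therefore satisfy

$$\Omega(y_1,\delta_1)\le\Omega(y_2,\delta_1)\le\Omega(y_2,\delta_2)\le\Omega(y_1,\delta_2)\le\Omega(y_1,\delta_1),$$

and must coincide.

A baryon-free state exists, since any minimizer of the $C^1$ function $\max_\delta\Omega(y,\delta)$ on the compact domain is one. A unique minimizer depends continuously on $(T,\mu)$. By the envelope theorem, the gradient of the pressure is the explicit gradient of $-\Omega$ at that state, which is continuous. This proves Theorem 2. ∎
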